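# A short proof of universality for the mean number of real zeros of random trigonometric polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a random trigonometric polynomial of degree $n$, with i.i.d. centered coefficients of variance one and arbitrary phases, has on average $n(b-a)/(\pi\sqrt3)+o(n)$ zeros in $[a,b]$. The only limit theorem used is the central limit theorem in dimension two. In particular, no anti-concentration estimate is needed. Sign changes give a lower bound for the number of real zeros, and the mean value property gives a lower bound for the number of non-real zeros. Asymptotically the two bounds add up to $2n$, so both are sharp.

## 1. The theorem, earlier proofs, and what is new

Let $a_1,b_1,a_2,b_2,\dots$ be i.i.d. real random variables with mean $0$ and variance $1$. Let $(\theta_k)$ be any sequence of real numbers, and put
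$$P_n(t)=\sum_{k=1}^n a_k\cos(kt+\theta_k)+b_k\sin(kt+\theta_k).$$
Let $Z_n(I)$ be the number of zeros of $P_n$ in an interval $I$, counted with multiplicity.

We assign no zeros to the zero polynomial. Some convention is necessary when $a_1$ has an atom at $0$. It concerns only an event of exponentially small probability $\mathbb P(a_1=0)^{2n}$.

**Theorem 1.** *For all real $a\le b$,*
$$\lim_{n\to\infty}\frac{\mathbb E Z_n([a,b])}{n}=\frac{b-a}{\pi\sqrt3}.$$
*The same holds if zeros are counted without multiplicity.*

This contains the main theorem of Angst and Poly [1], which also assumes a finite fifth moment and a weak Cramér condition.

### Earlier proofs

The Gaussian case goes back to Dunnage [2]. The proof in [1] combines the Kac–Rice formula, a small-ball estimate and an Edgeworth expansion.

The simplest complete proof I know of is Flasche's [3]. It is written for $\theta_k=0$ and assumes only finite variance. He notes that Jamrom had stated the result without proof. Flasche counts sign changes on a grid using the bivariate central limit theorem. The hard part is to show that the grid misses few zeros. This takes five lemmas, which include:

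- a small-ball estimate for the derivatives of $P_n$, proved by Fourier inversion;
- an iterated Rolle argument bounding the probability of $m$ zeros in a short interval;
- a summation over $m$ that passes to the twentieth derivative.

Nguyen and Vu [4] treat more general independent coefficients by Lindeberg swapping and an anti-concentration lemma based on results of Turán and Halász.

Another route starts from a functional limit theorem, which gives convergence in law of local zero counts [5]. One then proves uniform integrability of these counts by anti-concentration or log-integrability estimates [6, 7, 8]. Michelen and Yakir [9] give a short version of this scheme for Kac polynomials, using Jensen's formula and Esseen's small-ball inequality.

To control expectations, all these arguments need quantitative information on how rarely the random function is very small.

### What is new

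The contribution of this paper is the proof, which removes that step. It is replaced by one deterministic inequality, Lemma 2, which bounds the number of real zeros of $f$ by the average of a *bounded* function of $f'/f$. Convergence in law at a single point is then enough to pass to the limit.

The proof uses no small-ball estimate, uniform integrability argument, functional limit theorem or Kac–Rice formula. It is contained in Sections 2 and 3 and relies only on textbook facts. Section 4 records a by-product that improves results of [6] and [7].

Two ideas are borrowed. Counting sign changes goes back to Erdős and Offord [10], and Step 2 below is essentially the easy half of [3]. Lemma 2 is inspired by Boole's identity [11], whose version on the circle says that $f'/(nf)$ is exactly Cauchy distributed when $f$ has $2n$ real zeros per period. See Aizenman and Warzel [12] for such Cauchy laws for Herglotz functions, and Poltoratski [13] for recovering the singular part of a measure from the large values of its Cauchy transform. Lemma 2 is an elementary non-asymptotic inequality in the same spirit. I have not found it, or this use of it, in the literature.

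## 2. A deterministic inequality

Write $\langle g\rangle=\frac1{2\pi}\int_0^{2\pi}g(t)\,dt$. Let $N(f)$ be the number of zeros of $f$ in $[0,2\pi)$, counted with multiplicity. We set $f'/f=0$ wherever $f=0$.

**Lemma 2.** *For every real trigonometric polynomial $f$ of degree at most $n$ and every $s>0$,*
$$\Big\langle \cos\frac{s f'}{n f}\Big\rangle\le e^{-s}+s\Big(1-\frac{N(f)}{2n}\Big).\tag{1}$$

*Proof.* For $f\equiv0$ this reads $1\le e^{-s}+s$, which is true. Otherwise write $f(t)=e^{-int}Q(e^{it})$, where $Q\neq0$ is a polynomial of degree at most $2n$.

For each root $\zeta$ of $Q$, put $w=\bar\zeta$ if $|\zeta|\le1$, and $w=1/\zeta$ if $|\zeta|>1$. In both cases $|e^{it}-\zeta|$ is a constant multiple of $|1-we^{it}|$. Adding some $w_j=0$ if $\deg Q<2n$, we obtain
$$|f(t)|=c\prod_{j=1}^{2n}|1-w_je^{it}|,\qquad c>0,\quad |w_j|\le1,$$
where exactly $N(f)$ of the $w_j$ have modulus $1$. Define
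$$F(z)=\frac1{2n}\sum_{j=1}^{2n}\frac{1+w_jz}{1-w_jz}.$$
In the open unit disc, $F$ is holomorphic, $\operatorname{Re}F\ge0$, and $F(0)=1$.

On the circle, whenever $we^{it}\ne1$,
$$\frac{1+we^{it}}{1-we^{it}}=\frac{1-|w|^2}{|1-we^{it}|^2}+2i\,\frac{d}{dt}\log|1-we^{it}|.$$
If $|w|=1$, the real part vanishes. If $|w|<1$, it is a Poisson kernel and has mean $1$. Therefore, away from the zeros of $f$, we have $F(e^{it})=u(t)+iv(t)$ with
$$u\ge0,\qquad \langle u\rangle=1-\frac{N(f)}{2n},\qquad v=\frac{f'}{nf}.$$

The function $e^{-sF}$ is holomorphic and bounded by $1$ in the disc. Its mean over each circle $|z|=r<1$ is $e^{-sF(0)}=e^{-s}$. Let $r\uparrow1$, using bounded convergence, and take real parts:
$$\langle e^{-su}\cos(sv)\rangle=e^{-s}.$$
Hence
$$\langle\cos(sv)\rangle-e^{-s}=\langle(1-e^{-su})\cos(sv)\rangle\le s\langle u\rangle,$$
because $0\le1-e^{-su}\le su$. ∎

## 3. Proof of Theorem 1

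Put $f_n=P_n/\sqrt n$ and $\sigma=1/\sqrt3$. Let $X,Y$ be independent standard Gaussian variables. For $h\in(0,1)$, define $\alpha_h\in(0,\pi)$ by $\cos\alpha_h=(\sin h)/h$. Since $(\sin h)/h=1-h^2/6+O(h^4)$, we have $\alpha_h/h\to\sigma$ as $h\downarrow0$.

### Step 1. The central limit theorem

For fixed $t$ and $h$, we claim that, in law,
$$\big(f_n(t),\,f_n(t+h/n)\big)\Longrightarrow(X,\;X\cos\alpha_h+Y\sin\alpha_h),\tag{2}$$
$$\big(f_n(t),\,f_n'(t)/n\big)\Longrightarrow(X,\;\sigma Y).\tag{3}$$

Whatever the phases, $\mathbb E f_n(t)^2=1$ and $\mathbb E f_n(t)f_n'(t)=0$ for all $t$, while
$$\mathbb E f_n(t)f_n(t+h/n)=\frac1n\sum_{k=1}^n\cos\frac{kh}{n}\to\frac{\sin h}{h},\qquad \mathbb E\frac{f_n'(t)^2}{n^2}=\frac1{n^3}\sum_{k=1}^nk^2\to\sigma^2.$$
So the covariances converge to the stated ones.

A fixed linear combination of the coordinates in (2) or (3) is a weighted sum of the $2n$ coefficients, with weights bounded by $K/\sqrt n$ for some constant $K$. Its Lindeberg sum at level $\varepsilon>0$ is at most
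$$2K^2\,\mathbb E\big[a_1^2\,\mathbf 1_{\{|a_1|>\varepsilon\sqrt n/K\}}\big]\to0.$$
Lindeberg's theorem and the Cramér–Wold device give (2) and (3).

Below we apply these limits to bounded functions that are continuous off the coordinate axes. This is allowed because the axes are null sets for both limit laws.

### Step 2. A lower bound on every interval

Let $I$ be a bounded open interval, let $Z_n^*(I)\le Z_n(I)$ be the number of distinct zeros in $I$, and put $\delta=h/n$.

If $t\in I$ and $f_n(t)f_n(t+\delta)<0$, then $[t,t+\delta]$ contains either a zero lying in $I$ or the right endpoint of $I$. Each such point accounts for a set of $t$ of measure at most $\delta$. Thus
$$\frac hn\big(Z_n^*(I)+1\big)\ge\int_I\mathbf 1_{\{f_n(t)f_n(t+h/n)<0\}}\,dt.$$

The variables $X$ and $X\cos\alpha_h+Y\sin\alpha_h$ have opposite signs exactly when $(X,Y)$ lies in one of two opposite sectors of angle $\alpha_h$. By rotation invariance, this has probability $\alpha_h/\pi$. Taking expectations and using (2) and bounded convergence, we get
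$$\liminf_{n\to\infty}\frac{\mathbb EZ_n^*(I)}n\ge\frac{\alpha_h|I|}{\pi h}.$$
Letting $h\downarrow0$ gives
$$\liminf_{n\to\infty}\frac{\mathbb EZ_n^*(I)}n\ge\frac{\sigma|I|}{\pi}.\tag{4}$$

### Step 3. An upper bound on a full period

The ratio $Y/X$ is standard Cauchy, with characteristic function $e^{-|s|}$. By (3) and bounded convergence, for each $s>0$,
$$\mathbb E\Big\langle\cos\frac{sf_n'}{nf_n}\Big\rangle\longrightarrow\mathbb E\cos\frac{s\sigma Y}{X}=e^{-\sigma s}.$$
Taking expectations in (1) therefore gives
$$\limsup_{n\to\infty}\frac{\mathbb EN(f_n)}{2n}\le1-\frac{e^{-\sigma s}-e^{-s}}{s}.$$
As $s\downarrow0$, the right side tends to $1-(1-\sigma)=\sigma$. Hence
$$\limsup_{n\to\infty}\frac{\mathbb EN(f_n)}{n}\le2\sigma.\tag{5}$$

### Step 4. Subtraction

Choose an integer $m$ with $a+2\pi m>b$, and let $J=(b,a+2\pi m)$. By periodicity,
$$Z_n([a,b])=mN(f_n)-Z_n(J).$$
By (5), and by (4) applied to $J$,
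$$\limsup_{n\to\infty}\frac{\mathbb EZ_n([a,b])}n\le2m\sigma-\frac{\sigma|J|}\pi=\frac{\sigma(b-a)}{\pi}.$$
Inequality (4) for $I=(a,b)$ is the matching lower bound. The upper bound counts multiplicities and the lower bound does not, so the theorem holds under both conventions. ∎

## 4. A by-product

This section is not needed for Theorem 1. Independence of the coefficients was used only in Step 1, so the argument also proves the following statement.

**Proposition 3.** *Let $f_n$ be any random or deterministic real trigonometric polynomials of degree at most $n$. Let $T$ be uniform on $[0,2\pi]$ and independent of them. Suppose that (2), for every $h\in(0,1)$, and (3) hold with $t$ replaced by $T$. The limit vectors may be multiplied by a random scalar $R>0$. Then $\mathbb EN(f_n)/n\to2/\sqrt3$, with or without multiplicities.*

*Proof.* Step 2 for $I=(0,2\pi)$ and Step 3 use only the two limits
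$$\mathbb P\big(f_n(T)f_n(T+h/n)<0\big)\to\frac{\alpha_h}\pi,\qquad \mathbb E\cos\frac{sf_n'(T)}{nf_n(T)}\to e^{-\sigma s}.$$
Both follow from the hypothesis, since $R$ changes neither signs nor ratios. Now combine (4) and (5). ∎

Let $G$ be the centered stationary Gaussian process with covariance $(\sin x)/x$. The hypothesis of Proposition 3 holds whenever, for some random $R>0$,
$$\big(f_n(T+x/n)\big)_{x\in[0,2\pi]}\Longrightarrow RG\quad\text{in }C^1[0,2\pi].\tag{6}$$
Here are two consequences for $f_n=P_n/\sqrt n$ with $\theta_k=0$. Each relies on the limit theorem quoted in it. Theorem numbers refer to the arXiv versions.

**Dependent coefficients.** Angst, Nguyen and Poly [7] take the cosine and sine coefficients to be two independent copies of a weakly stationary $m_n$-dependent array, with $m_n=O(n^\gamma)$. The entries are centered, with variance one and uniformly bounded moments of order $2+\eta$. The spectral densities converge uniformly to a density bounded below by a positive constant.

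They prove (6) for $\gamma<\eta/(2+2\eta)$ [7, Theorem 2.1]. They obtain $\mathbb EN(f_n)/n\to2/\sqrt3$ for $\gamma<\eta/(10+14\eta)$, and suggest that the true threshold is closer to the first one [7, Theorem 1.1 and Remark 1.2]. Proposition 3 gives the limit in the whole range $\gamma<\eta/(2+2\eta)$.

**Almost sure convergence.** Let the coefficients be i.i.d., centered, of variance one, with a finite moment of some order greater than two. By [6, Theorem 3], for almost every realization of the coefficients, (6) holds with $R=1$ and with $T$ as the only source of randomness. Applying Proposition 3 to each such realization gives $N(f_n)/n\to2/\sqrt3$ almost surely. In [6, Theorem 6] this conclusion requires a symmetric law with a finite fourth moment.
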